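\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{ThF}{Theorem F}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}
\newcommand{\bpr}{\noindent{\bf Proof.} }
\newcommand{\bs}{~\hfill\rule{7pt}{7pt}\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak\medskip}
\def\AE{{\mathcal{AE}}}
\def\NO{{\mathcal N}_1}
\def\DD{{\mathcal D}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\dist{{\rm dist}}
\def\Im{{\rm Im\,}}
\def\Re{{\rm Re\,}}
\def\db{\bar\partial}
\def\e{\varepsilon}
\def\d{\delta}
\def\f{\varphi}
\def\a{\alpha}
\def\G{\Gamma}
\def\ve{{\bf e}}

\begin{document}
\title{\bf Zeros and Poles of Arbitrary Almost Elliptic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
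\maketitle

\begin{abstract}
S.~Favorov described the divisors of almost elliptic functions under the hypothesis that the divisor has a regular indexing, and asked whether this hypothesis can fail. We show that it fails on a nonempty open set of functions. We then give necessary and sufficient conditions for an arbitrary divisor to be the divisor of an almost elliptic function, together with a product representation of every such function. We also determine which separated divisors are limits of these divisors, and which sets occur as pole sets. Finally, we prove an analogue of Bohr's approximation theorem: every almost elliptic function is a uniform limit of quotients of finite sums of theta functions of a single lattice.
\end{abstract}

\bigskip

A nonconstant meromorphic function $f$ in $\C$ is {\it almost elliptic} in the sense of Sunyer-i-Balaguer \cite{S}, written $f\in\AE$, if it is an almost periodic mapping of the plane into the Riemann sphere. This means that for each $\e>0$ the numbers $\tau$ with $\sup_z\rho_S(f(z+\tau),f(z))<\e$ form a relatively dense subset of $\C$; here $\rho_S$ is the spherical metric. Such functions belong to Yosida's class $\NO$ of functions whose translates form a normal family without constant limits. Our subject is the counterpart of Abel's theorem: which divisors belong to $\AE$-functions?

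We write a divisor as $D=Z-P$, where the zeros $Z=(a_n)$ and the poles $P=(b_n)$ are listed with multiplicities. It is {\it separated} if $\inf_{n,k}|a_n-b_k|>0$. A number $\tau$ is an {\it $\e$-almost period} of $D$ if
\begin{equation}\label{bi}
|a_n+\tau-a_{\sigma(n)}|<\e,\qquad |b_n+\tau-b_{\sigma'(n)}|<\e\qquad\hbox{for all } n
\end{equation}
with some bijections $\sigma,\sigma'$. The divisor is {\it almost periodic} if its $\e$-almost periods are relatively dense for each $\e>0$.

\begin{Def}
A chain is a sequence of pairs $\G=((p_n,q_n))$ of complex numbers such that $\sup|p_n-q_n|<\infty$ and the number of terms $p_n$ in a unit disc is uniformly bounded. Its boundary $\partial\G$ is the divisor $(p_n)-(q_n)$, in which coinciding points cancel. The chain is regular if for each $\e>0$ there is a relatively dense set of $\tau$ for which one and the same bijection $\sigma$ satisfies $|p_n+\tau-p_{\sigma(n)}|<\e$ and $|q_n+\tau-q_{\sigma(n)}|<\e$ for all $n$.
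\end{Def}

With $c_n=(p_n+q_n)/2$, put
$$
S_r(\G,z)=\sum_{1\le|c_n-z|\le r}\frac{p_n-q_n}{c_n-z},\qquad
m(\G)=\lim_{r\to\infty}\frac1{\pi r^2}\sum_{|c_n|<r}(p_n-q_n),
$$
when the limit exists. A divisor has a {\it regular indexing} if its zeros and poles can be numbered so that $((a_n,b_n))$ is a regular chain. In this language Favorov's main result on $\AE$-functions \cite[Theorem 16]{F} is as follows.

\begin{ThF}
Let $D$ have a regular indexing $\G=((a_n,b_n))$. Then $D$ is the divisor of an $\AE$-function if and only if

a) $D$ is separated,

b) $\big|\sum_{c_n\in E}(a_n-b_n)-m(\G)\,{\rm area}(E)\big|\le C({\rm length}(\partial E)+1)$ for all bounded convex $E$,

c) $\sup_z\limsup_{r\to\infty}|S_r(\G,z)-S_r(\G,0)|<\infty$.
\end{ThF}

The paper \cite{F} closes by asking whether the divisor of an $\AE$-function can lack a regular indexing. We know of no later answer, and of no description of the divisors without this hypothesis.

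For functions in a strip that are almost periodic along the strip only, the problem is solved. The divisor must be separated and almost periodic, and the zeros and the poles must have the same Chern class on the Bohr compactification. See Favorov and Parfyonova \cite{FP}, Favorov \cite{F2}, and the survey \cite{FR}, which also describes Tornehave's earlier matrix invariant. We shall use the line bundles of \cite{F2}. In the whole plane, however, these conditions are not sufficient.

The plan of the paper is the following.

In \S1 and \S2 we reduce the problem to the existence of a bounded solution of a $\db$-equation.

In \S3 we show that the Chern class of a divisor vanishes exactly when its zeros and poles have the same mean displacement under almost periods.

In \S4 we prove the main result, Theorem \ref{main}. It describes the divisors of all $\AE$-functions in two ways. The first uses only the bijections in (\ref{bi}), and no pairing of zeros with poles. The second says that Theorem F covers the whole class $\AE$ once cancellations are allowed in the chain, and that condition b) is superfluous.

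In \S5 we describe the separated limits of divisors of $\AE$-functions (Theorem \ref{abel}) and the possible pole sets (Theorem \ref{poles}), and prove the approximation theorem (Theorem \ref{bohr}).

In \S6 we answer the question of \cite{F}. We also show that the two conditions in the first description are independent, and that Theorem F becomes false if regularity is merely replaced by $\sup|a_n-b_n|<\infty$. A final remark removes two conditions from the description of the class $\NO$ in \cite{F}.

\sect{\S 1. Chains and the equation $\db u=g$}

Let $B(c,R)$ be the open disc, $m_2$ the Lebesgue measure, $\|\cdot\|$ the supremum norm, and $A(\d)$ the open $\d$-neighborhood of the support of $D$. An {\it exponential sum} is a finite linear combination of functions $e^{i\Re(\bar\lambda z)}$. Their uniform limits form the algebra $AP$ of almost periodic functions, and $M(g)$ is the mean value of $g\in AP$. Derivatives are taken in the sense of distributions.

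A {\it Bohr neighborhood} is the trace on $\C$ of a neighborhood of zero in the Bohr compactification $b\C$. It is relatively dense. The $\e$-almost periods of an almost periodic mapping, of an almost periodic divisor, or of a regular chain contain a Bohr neighborhood. Indeed, the distance from the object to its translate by $\tau$, truncated at $1$, is an almost periodic function of $\tau$. Thus finitely many such objects have relatively dense common almost periods, and a finite union of regular chains is regular.

We use three known facts; see \cite[Propositions 1, 3, 5, Theorems 1, 2, 4, 14, Corollary 3]{F}.

(F1) An almost periodic divisor has a uniformly bounded number of points in unit discs. Consequently the components of $A(\d)$ have diameter $O(\d)$ as $\d\to0$.

(F2) The divisor of $f\in\AE$ is nonzero, separated and almost periodic, and it determines $f$ in $\NO$ up to a constant factor. For each $\d>0$, $f$ is bounded outside the $\d$-neighborhood of $P$, and $1/f$ is bounded outside that of $Z$.

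(F3) (Bohr) If $h\in AP$ and $\inf|h|>0$, then $h=e^{u+i\ell}$ with $u\in AP$ and a real-valued $\R$-linear function $\ell$.

Fix a smooth radial function $\f\ge0$ with support in $B(0,1)$ and integral $1$. The kernel $k=1/z-\f*(1/z)$ is integrable and vanishes outside $B(0,1)$, and
$$
v=v*\f+\pi^{-1}k*\db v .
$$
Hence bounds on $v$ and $\db v$ give a modulus of continuity for $v$, locally or globally. For a bounded function $g$ put
$$
T_rg(z)=\int_{|w|\le r}\frac{g(z+w)}{w}\,dm_2(w).
$$
If $\varkappa_r$ is the normalized length on the circle $|w|=r$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{T}
\db T_rg=-\pi(g-g*\varkappa_r),\qquad T_r\db v=-\pi(v-v*\varkappa_r).
\end{equation}

\begin{Lem}\label{prim}
For $g\in AP$ the following conditions are equivalent:

1) $g-M(g)=\db u$ for a bounded function $u$,

2) $\sup_{r}\|T_rg\|<\infty$,

3) $\sup_z\limsup_{r\to\infty}|T_rg(z)-T_rg(0)|<\infty$.

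\noindent If they hold, then $u\in AP$. In this case we say that $g$ has a bounded primitive.
\end{Lem}

The last assertion is a version of the Bohl--Bohr theorem; compare \cite{Si} for Poisson's equation. We prove it by an argument of Favard's type, which also appears in \cite[\S4]{F}.

\medskip
\bpr Since $T_r1=0$, we may assume $M(g)=0$. By (\ref{T}), 1) implies 2), and 2) clearly implies 3). Assume 3) and put $u_r=T_rg-T_rg(0)$. From
$$
\frac1{w-z}-\frac1w-\frac z{w^2}=\frac{z^2}{w^2(w-z)}
$$
we get $u_r(z)=z\int_{1<|w|\le r}g\,w^{-2}dm_2+O(1)$ as $r\to\infty$, uniformly on compacta. Condition 3) at $z=1$ shows that the integral stays bounded. So the $u_r$ are locally bounded and equicontinuous, and some sequence of them with $r\to\infty$ converges locally uniformly. The limit is bounded by 3). Also $g*\varkappa_r\to M(g)=0$ uniformly, because circular means of exponential sums tend uniformly to their mean values. Now (\ref{T}) gives 1).

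Let $u$ be as in 1). The closure $\mathcal H$ of its translates under locally uniform convergence is compact. Let $v=\lim u(\cdot+h_n)\in\mathcal H$. Along a subsequence $g(\cdot+h_n)\to\db v$ uniformly, and hence $\db v(\cdot-h_n)\to g$. By Liouville's theorem a subsequence of $v(\cdot-h_n)$ tends to $u+c$ with a constant $c$. Therefore
$$
\overline{u(\C)}+c\subset\overline{v(\C)}\subset\overline{u(\C)}.
$$
These sets are compact, so $c=0$, and all members of $\mathcal H$ have the same closure of the range. Two members with the same $\db$-derivative differ by a constant, and so coincide.

If $\|g(\cdot+\tau_n)-g\|\to0$ and $z_n$ are arbitrary, it follows that $u(\cdot+z_n+\tau_n)$ and $u(\cdot+z_n)$ have the same limit along any subsequence on which both converge. Thus $\|u(\cdot+\tau_n)-u\|\to0$, and $u\in AP$. \bs

To a chain $\G$ we attach a complex measure $\gamma$ and functions $g_\G$, $G_n$:
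$$
\int\psi\,d\gamma=\sum_n\int_{q_n}^{p_n}\psi(w)\,dw,\qquad g_\G=\gamma*\f,\qquad
G_n(z)=\int_{q_n}^{p_n}\frac{dw}{w-z}.
$$
The integrals are taken along segments. We have $e^{G_n}=(p_n-z)/(q_n-z)$.

Let $F$ be a meromorphic function with divisor $\partial\G$. Then $F=e^L$, where in every disc $L$ is a holomorphic function plus the sum of those $G_n$ whose segments meet the disc. To see this, divide $F$ by the corresponding factors $e^{G_n}$, take the logarithm, and adjust multiples of $2\pi i$ along an increasing sequence of discs. We call $L$ a {\it logarithm of $F$ cut along $\G$}. It satisfies
\begin{equation}\label{L}
\db(L*\f)=-\pi g_\G,\qquad L-L*\f=\sum_n(G_n-G_n*\f).
\end{equation}
The $n$th term vanishes at distance greater than $1$ from its segment.

\begin{Lem}\label{sums}
For every chain, $g_\G$ is bounded, and for $r\ge1$
$$
|T_rg_\G(z)-S_r(\G,z)|\le C,\qquad
\Big|\int_{B(0,r)}g_\G\,dm_2-\sum_{|c_n|<r}(p_n-q_n)\Big|\le Cr .
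$$
Here $C$ depends only on the two bounds in the definition of a chain. If $\G$ is regular, then $g_\G\in AP$ and $M(g_\G)=m(\G)$.
\end{Lem}

\bpr We have $T_rg_\G(z)=\int K_r(w-z)\,d\gamma(w)$. The kernel satisfies $|K_r(w)|\le C/(1+|w|)$, equals $1/w$ for $1\le|w|\le r-1$, and vanishes for $|w|\ge r+1$. A segment far from $z$ and contained in $B(z,r-1)$ contributes
$$
G_n(z)=\frac{p_n-q_n}{c_n-z}+O(|c_n-z|^{-3}),
$$
and the errors have a bounded sum. There remain $O(1)$ segments near $z$, and $O(r)$ segments near the circle $|w-z|=r$, each of which contributes $O(1/r)$. The other assertions follow directly from the definitions. \bs

\sect{\S 2. Almost periodic models of a divisor}

In this section $D$ is a nonzero separated divisor with a uniformly bounded number of points in unit discs. If $\d$ is small, every point of $\Z+i\Z$ is the center of a circle of radius between $1$ and $2$ that misses $A(\d)$. We call these the {\it test circles}. Neighboring test circles intersect, so their union is connected.

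\begin{Def}
A model of $D$ is an almost periodic mapping $H=f_0e^u$ of $\C$ into the sphere, where $f_0$ is meromorphic with divisor $D$, $u\in C^1$, $g_H:=\db u\in AP$, and $\log|H|$ is bounded outside $A(\d)$ for each $\d>0$.
\end{Def}

\begin{Pro}\label{model}
Let $H$ be a model of $D$. Then $D$ is the divisor of some $f\in\AE$ if and only if $g_H$ has a bounded primitive. In this case $H/f$ and $f/H$ belong to $AP$.
\end{Pro}

\bpr Put $M=M(g_H)$. If $g_H-M=\db u_0$ with $u_0$ bounded, then $u_0\in AP$ by Lemma \ref{prim}. The function
\begin{equation}\label{fH}
f=H\exp(-u_0-M\bar z+\overline Mz)
\end{equation}
is meromorphic, has divisor $D$, and is almost periodic.

Conversely, let $f\in\AE$ have divisor $D$. We may take $f_0=f$. The functions $e^{\pm u}$ are uniformly bounded on the test circles. Inside each circle $u$ differs from a holomorphic function by the Cauchy transform of $g_H$ over the disc, which is uniformly bounded. By the maximum principle $e^{\pm u}$ are bounded in $\C$. As $\db e^u=g_He^u$, the function $e^u$ is uniformly continuous.

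Given $\eta>0$, take $\d$ so small that, by comparison of areas, for all $z$ and $\tau$ there is $z'\in B(z,\eta)$ with $z',z'+\tau\notin A(\d)$. If $\tau$ is a sufficiently good common almost period of $H$ and $f$, then $|e^{u(z'+\tau)}-e^{u(z')}|<\eta$ at all such points. With uniform continuity this gives $e^{u}\in AP$, and so $e^{-u}\in AP$. By (F3), $g_H=\db u_0+{\rm const}$ with $u_0\in AP$. Averaging over large discs shows that the constant is $M$. \bs

\begin{Pro}\label{chain}
If $D=\partial\G$ for a regular chain $\G$, then $H=\prod_n\exp(G_n-G_n*\f)$ is a model of $D$, and $g_H=\pi g_\G$.
\end{Pro}

\bpr By (\ref{L}), $H=e^Le^{-L*\f}$ and $g_H=\pi g_\G\in AP$. Further, $\log|H|$ is the convolution of $D$, viewed as a measure, with $\log|z|-\f*\log|z|$. This kernel vanishes for $|z|\ge1$, so $\log|H|$ is bounded outside $A(\d)$.

It remains to prove that $\rho_S(H(z_j+\tau_j),H(z_j))\to0$ whenever $\tau_j$ are $\e_j$-almost periods of $\G$, $\e_j\to0$, and $z_j$ are arbitrary. Take the pairs whose segments meet $B(z_j,3)$ and translate them by $-z_j$. Along a subsequence these finite configurations converge. Their partners under the bijections for $\tau_j$, translated by $-z_j-\tau_j$, have the same limit. Thus for $|z|<1$
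$$
H(z_j+z)=R_j(z)e^{\psi_j(z)},\qquad H(z_j+\tau_j+z)=R_j^*(z)e^{\psi_j^*(z)} .
$$
Here $\psi_j,\psi_j^*$ converge uniformly to the same function. The rational functions $R_j,R_j^*$ converge to the same rational function $R\not\equiv0$, locally uniformly outside a finite set.

Since $D$ is separated, each of $R_j,R_j^*$ omits $0$ or omits $\infty$ in a fixed small disc about the origin. Apply the maximum principle to these functions or their reciprocals. We find that $R_j(0)$ and $R_j^*(0)$ both tend to $R(0)$ on the sphere. \bs

The next lemma produces regular chains. Points of two nearby divisors may collide and be permuted, so we join both divisors to an auxiliary one in which close points are merged. For positive divisors put $\dist((a_n),(a'_n))=\inf_\sigma\sup_n|a_n-a'_{\sigma(n)}|$. For general divisors take the larger of the distances between the zeros and between the poles.

\begin{Lem}\label{glue}
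For each positive almost periodic divisor $Z$ there is $\e>0$ with the following property. If $Z'$ is a positive almost periodic divisor and $\dist(Z,Z')<\e$, then $Z-Z'$ is the boundary of a regular chain.
\end{Lem}

\bpr Choose $N$ so that $Z+Z'$ has at most $N$ points in any unit disc whenever $\dist(Z,Z')<1$. Put $\e=1/(4N)$. Number $Z=(a_n)$ and $Z'=(a'_n)$ so that $|a_n-a'_n|<\e$, and let $(y_j)$ be the disjoint union of these two sequences. Let $\chi$ be equal to $1$ on $[0,\e]$, to $0$ on $[2\e,\infty)$, and linear in between. Put
$$
w(j,k)=\sup\,\min_i\chi(|y_{j_i}-y_{j_{i+1}}|),\qquad
y^*_j=\frac{\sum_kw(j,k)y_k}{\sum_kw(j,k)},
$$
where the supremum is over all finite strings $j=j_0,\dots,j_l=k$. In particular $w(j,j)=1$.

A string of distinct indices with steps shorter than $2\e$ has at most $N$ terms. So $w(j,k)>0$ implies $|y_j-y_k|<1/2$, and each sum has at most $N$ nonzero terms. If $|y_j-y_{j'}|<\e$, then $w(j,\cdot)=w(j',\cdot)$. Therefore $a_n$ and $a_n'$ give the same point $y_j^*$, which we call $a_n^*$.

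The construction commutes with translations and renumberings. Moving all $y_j$ by at most $\eta$ changes each weight by at most $2\eta/\e$, and so moves all $y_j^*$ by $O(\eta)$. Apply this to the common $\eta$-almost periods of $Z$ and $Z'$. It shows that the chains $((a_n,a_n^*))$ and $((a_n^*,a'_n))$ are regular. Their union has boundary $Z-Z'$. \bs

\sect{\S 3. Mean displacement and the Chern class}

Let $D$ be a nonzero separated almost periodic divisor.

\begin{Def}
Let $\tau,\sigma,\sigma'$ satisfy (\ref{bi}). The pairs $(a_{\sigma(n)}-\tau,\,a_n)$ and $(b_n,\,b_{\sigma'(n)}-\tau)$ together form an $\e$-displacement chain $\G_\tau$ of $D$.
\end{Def}

If $f_0$ has divisor $D$, then $f_0(z+\tau)/f_0(z)$ has divisor $\partial\G_\tau$. The number $m(\G_\tau)$ is the total displacement of the zeros minus that of the poles, per unit area.

\begin{Lem}\label{log}
Let $\d$ be small, $\e<\d/2$, and let $\G_\tau$ be an $\e$-displacement chain. Suppose that $w\in C^1$, $\|\db w\|\le C_1$, and
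$$
\left|e^{w(z)}f_0(z+\tau)/f_0(z)-1\right|<1/2\qquad\hbox{for } z\notin A(\d).
$$
Then $\db w-\pi g_{\G_\tau}=\db v$, where $\|v\|\le C(D,\d,C_1)$.
\end{Lem}

\bpr Let $L$ be a logarithm of $f_0(z+\tau)/f_0(z)$ cut along $\G_\tau$. The test circles stay at distance at least $\d/2$ from the segments, and their union is connected. After changing $L$ by a constant we therefore have $|L+w|<1$ on all of them. By (\ref{L}), the function $v=L*\f+w$ is uniformly bounded on these circles, and $\db v=\db w-\pi g_{\G_\tau}$ is uniformly bounded in $\C$. Every point lies within $3/4$ of the center of a test circle, so the Cauchy--Pompeiu formula bounds $v$ everywhere. \bs

The closure of the translates $D(\cdot+z)$ in the metric $\dist$ is compact \cite[Theorem 2]{FK}. Translations are isometries, so this closure is a compact connected abelian group, the {\it hull} of $D$. Each neighborhood of zero in it contains the images of all $\e$-almost periods for some $\e$.

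Let $K$ be the hull or $b\C$. We use the same letter for $z\in\C$ and its image in $K$. The translates of $D$ extend to a continuous family of separated divisors $D_\omega$, $\omega\in K$. Following \cite{F2}, we attach a line bundle to this family. Let $U_r$ be the open set of those $\omega$ for which $D_\omega$ has no point on the circle $|w|=r$, and put
$$
s_r(\omega)=\prod_{|w|<r}(-w)^{D_\omega(w)}\in\C\cup\{\infty\},\qquad\omega\in U_r .
$$
These functions are continuous. The quotients $s_r/s_{r'}$ extend to continuous finite functions without zeros, holomorphic along the orbits $z\mapsto\omega+z$. They define a line bundle $E_D$ on $K$, and the $s_r$ form a section of it with values in the sphere. The same construction for $Z$ and $P$ gives bundles with finite sections, and $E_D=E_Z\otimes E_P^{-1}$.

We need the following standard topology. Line bundles on $K$ are classified by their Chern classes in the \v Cech group $H^2(K,\Z)$. The group $K$ is a projective limit of tori, and the ring $H^*(K,\Z)$ is naturally the exterior algebra of its character group \cite[Chapter 8]{HM}. Thus $E_D$ is the pullback of a bundle on $\T^N=\R^N/\Z^N$ under an epimorphism $\Pi:K\to\T^N$. Every line bundle on $\T^N$ is given by multipliers $e^{2\pi iB(n,x)}$, $n\in\Z^N$, where $B$ is a bilinear form with a strictly upper triangular integer matrix. Its Chern class is, up to a fixed sign, the form
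$$
\Omega(x,y)=B(x,y)-B(y,x).
$$
So sections of $E_D$ become functions $Y$ on $\widetilde K=\{(\omega,x)\in K\times\R^N:\ \Pi\omega=x+\Z^N\}$ such that
\begin{equation}\label{aut}
Y(\omega,x+n)=e^{2\pi iB(n,x)}Y(\omega,x),\qquad n\in\Z^N.
\end{equation}

On $\C$ the map $\Pi$ lifts to an $\R$-linear map $\iota:\C\to\R^N$, and $\C$ acts on $\widetilde K$ by $(\omega+z,x+\iota z)$. Call a continuous function {\it smooth} if its first derivatives along the orbits exist and are continuous. Finite sums of characters are smooth and dense in $C(K)$, and they yield smooth partitions of unity. Hence smooth sections are dense in continuous ones, and the above isomorphism of bundles may be chosen smooth.

Put $\ve=\db\iota\in\C^N$, extend $B$ and $\Omega$ bilinearly to $\C^N$, and define $\a\in\R$ by
$$
\pi\Omega(\iota h,\iota z)=\a\,\Im(\bar hz).
$$
Then $\pi i\Omega(\iota z,\ve)=-\a z/2$. The {\it trace} of a section $Y$ is the function $e^{-\pi iB(\iota z,\iota z)}Y(z,\iota z)$ on $\C$. The operator $\nabla Y=\db Y-2\pi iB(x,\ve)Y$ preserves (\ref{aut}), and on traces it acts as
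$$
\DD=\db+\a z/2 .
$$

Let $S$ be the section formed by the $s_r$, and let $s$ be its trace. Over $U_r$ we have $S=s_rY_r$, with $Y_r$ smooth and without zeros. The functions $\nabla Y_r/Y_r$ agree on overlaps, and so define a continuous function $g$ on $K$. Therefore
\begin{equation}\label{s}
s=f_0e^u,\qquad u\in C^1,\qquad \db u=g-\a z/2,\qquad g\in AP,
\end{equation}
where $f_0$ has divisor $D$. Since $|S|$ is a continuous map $K\to[0,\infty]$, compactness shows that $\log|s|$ is bounded outside each $A(\d)$.

Write $\iota\tau=n+\theta$ with $n\in\Z^N$. By (\ref{aut}),
\begin{equation}\label{shift}
s(z+\tau)=c_\tau\exp\big(i\a\,\Im(\bar\tau z)+2\pi i\Omega(\iota z,\theta)\big)\,s_\tau(z),\qquad |c_\tau|=1,
\end{equation}
where $s_\tau$ is the trace of the section $S(\omega+\tau,x+\theta)e^{-2\pi iB(x,\theta)}$. For $\tau$ near zero in $K$ we choose $\theta=\theta(\tau)$ near zero. The spherical distance between two sections does not change under $x\mapsto x+n$. By compactness of $K$, therefore, $s_\tau\to s$ uniformly on the sphere as $\tau\to0$ in $K$.

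Now let $K$ be the hull and let $\e$ be small. Apply Lemma \ref{log} to the quotient $s_\tau/s$. By (\ref{s}) and (\ref{shift}), every $\e$-displacement chain satisfies
\begin{equation}\label{key}
g(\cdot+\tau)-g-2\pi i\,\Omega(\ve,\theta(\tau))-\pi g_{\G_\tau}=\db v_\tau,\qquad\|v_\tau\|\le C,
\end{equation}
with $C$ independent of the chain. Averaging over large discs and using Lemma \ref{sums}, we see that $m(\G_\tau)$ exists and
\begin{equation}\label{flux}
m(\G_\tau)=-2i\,\Omega(\ve,\theta(\tau)).
\end{equation}

\begin{Pro}\label{top}
Let $K$ be the hull of $D$. The following conditions are equivalent:

1) for some $\e>0$ all $\e$-displacement chains satisfy $m(\G_\tau)=0$,

2) $\Omega=0$,

3) $D$ has a model.

\noindent If they hold, then $E_D$ is trivial and $s$ is a model with $g_s=g$.
\end{Pro}

\bpr If $\Omega=0$, then $B=0$ and $\a=0$. So $E_D$ is trivial, $s$ extends continuously to $K$, and $s$ is a model. Also 1) follows from (\ref{flux}).

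If $H=f_0e^u$ is any model, apply Lemma \ref{log} with $w=u(\cdot+\tau)-u$ and average. This gives $m(\G_\tau)=0$ for all sufficiently good common almost periods of $H$ and $D$. Thus each of 1) and 3) implies that $\Omega(\ve,\theta(\tau))=0$ on a Bohr neighborhood.

The epimorphism $b\C\to\T^N$ is open, so these $\theta(\tau)$ are dense in a neighborhood of $0\in\R^N$. Hence $\Omega(\iota z,n)=0$ for all $z\in\C$ and $n\in\Z^N$. The character $e^{2\pi i\Omega(\cdot,n)}$ of $\T^N$ then equals $1$ on a dense subgroup, so $\Omega(\cdot,n)=0$. \bs

\sect{\S 4. Description of the divisors of almost elliptic functions}

Our main result is the following.

\begin{Th}\label{main}
For a nonzero divisor $D$ the following conditions are equivalent.

1) $D$ is the divisor of a function $f\in\AE$.

2) $D$ is separated and almost periodic, and there are $\e>0$ and $C<\infty$ such that all its $\e$-displacement chains satisfy
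$$
{\rm(A)}\quad m(\G_\tau)=0,\qquad\qquad
{\rm(B)}\quad |S_r(\G_\tau,z)|\le C\quad\hbox{for all } z\in\C,\ r\ge1 .
$$

3) $D$ is separated and is the boundary of a regular chain $\G$ such that
$$
\sup_z\limsup_{r\to\infty}|S_r(\G,z)-S_r(\G,0)|<\infty .
$$

If these conditions hold, then for every regular chain $\G=((p_n,q_n))$ with boundary $D$ the sums $S_r(\G,z)$ are uniformly bounded, and up to a constant factor
\begin{equation}\label{prod}
f(z)=e^{\pi\overline{m(\G)}z}\lim_{r\to\infty}\prod_{|c_n|<r}\frac{1-z/p_n}{1-z/q_n}.
\end{equation}
The convergence is locally uniform on the sphere, and $1-z/p$ is read as $z$ when $p=0$.
\end{Th}

\noindent{\bf Proof. Equivalence of 1) and 2).} An $\AE$-function is a model of its own divisor. So under either condition Proposition \ref{top} applies: (A) holds for small $\e$, $\Omega=0$, and $s$ is a model. By Proposition \ref{model}, it remains to show that (B) holds for small $\e$ if and only if $g$ has a bounded primitive.

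Apply $T_r$ to (\ref{key}). By (\ref{T}) and Lemma \ref{sums},
$$
T_rg(z+\tau)-T_rg(z)=\pi S_r(\G_\tau,z)+O(1),
$$
uniformly in $z$, in $r\ge1$, and in the $\e$-displacement chain. If $g$ has a bounded primitive, (B) follows from Lemma \ref{prim}.

Conversely, assume (B). The $\e$-almost periods are relatively dense and include the disc $B(0,\e)$. Hence every $h\in\C$ is a sum of a bounded number of them. It follows that $T_rg(h)-T_rg(0)$ is bounded uniformly in $h$ and $r\ge1$, and Lemma \ref{prim} applies.

\medskip
\noindent{\bf Equivalence of 1) and 3).} Suppose that a separated divisor $D$ is the boundary of a regular chain $\G$. By Propositions \ref{model} and \ref{chain}, condition 1) holds if and only if $g_\G$ has a bounded primitive. By Lemmas \ref{prim} and \ref{sums}, this is equivalent both to the bound in 3) and to the uniform boundedness of $S_r(\G,z)$.

So we have only to find a regular chain for a given $f\in\AE$. For $t$ on the sphere let $Z_t$ be the divisor of $t$-points of $f$. Rotations of the sphere preserve $\AE$, so each $Z_t$ is almost periodic by (F2).

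We claim that $\dist(Z_t,Z_{t_0})\to0$ as $t\to t_0$. We may assume $t_0=0$. Then $|f|\ge c(\d)>0$ outside the $\d$-neighborhood of $Z_0$. For $|t|<c(\d)$ this neighborhood contains $Z_t$. For small $\d$ it contains no poles, and by Rouch\'e's theorem each of its components contains equally many points of $Z_t$ and $Z_0$. The claim follows from (F1).

Write $t\sim t'$ if $Z_t-Z_{t'}$ is the boundary of a regular chain. This is an equivalence relation, because reversals and finite unions of regular chains are regular. By Lemma \ref{glue} its classes are open. The sphere is connected, so $0\sim\infty$, as required.

\medskip
\noindent{\bf The product.} Put $m=m(\G)$ and let $H$ be as in Proposition \ref{chain}. By (\ref{fH}) we may assume that
$$
f=H\exp(-u_0-\pi m\bar z+\pi\bar mz),\qquad \db u_0=\pi(g_\G-m),\qquad u_0\in AP .
$$
Let $L_r=\sum_{|c_n|<r}G_n$, and let $z$ stay in a fixed disc. For large $r$ we have $e^{L_r}=He^{L_r*\f}$ there.

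The function $L_r*\f$ is the integral of $1/(w-z)$ against a uniformly bounded density. This density equals $g_\G$ for $|w|<r-C$ and vanishes for $|w|>r+C$. Since $1/(w-z)-1/w=O(r^{-2})$ in the annulus between,
$$
L_r*\f(z)-L_r*\f(0)=\int_{|w|<r}\Big(m+\frac{\db u_0}\pi\Big)\Big(\frac1{w-z}-\frac1w\Big)dm_2(w)+o(1).
$$
By the Cauchy--Pompeiu formula the right-hand side is $-\pi m\bar z-u_0(z)+u_0(0)+o(1)$.

Hence $e^{\pi\bar mz}$ times the partial product in (\ref{prod}) equals $C_rf(z)(1+o(1))$, with constants $C_r$. The leading Laurent coefficient of the partial product at the origin is $1$. So $C_r$ has a finite nonzero limit, and (\ref{prod}) follows. \bs

\sect{\S 5. Almost elliptic functions and theta functions}

The first result of this section shows that, when (A) holds, (B) can always be achieved by an arbitrarily small motion of the zeros.

\begin{Th}\label{abel}
For a nonzero separated almost periodic divisor $D=Z-P$ the following conditions are equivalent:

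1) {\rm(A)} holds for some $\e>0$,

2) for each $\eta>0$ there is an $\AE$-function with poles $P$ and zeros $Z'$ such that $\dist(Z,Z')<\eta$,

3) $D$ is a limit of divisors of $\AE$-functions in the metric $\dist$,

4) $D$ is the boundary of a regular chain.
\end{Th}

\begin{Th}\label{poles}
A nonzero positive divisor $P$ is the pole divisor of an $\AE$-function if and only if it is almost periodic and the bundle $E_P$ on $b\C$ is trivial over the closure of the support of $P$ in $b\C$.
\end{Th}

For a lattice $\Lambda$ put $\a=\pi/{\rm area}(\C/\Lambda)$. Let $\sigma_\Lambda$ be the Weierstrass sigma function multiplied by the factor $e^{cz^2}$ that makes $|\sigma_\Lambda(z)|e^{-\a|z|^2/2}$ periodic; such $c$ exists by Legendre's relation. A {\it theta sum} for $\Lambda$ is a finite sum
$$
\Theta(z)=\sum_j d_je^{\a\bar h_jz}\sigma_\Lambda(z-h_j),\qquad d_j,h_j\in\C .
$$

\begin{Th}\label{bohr}
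A nonconstant meromorphic function belongs to $\AE$ if and only if, for some lattice $\Lambda$, it is a limit, uniform in $\C$ in the spherical metric, of quotients $\Theta_1/\Theta_0$ of theta sums for $\Lambda$ with $\inf_z(|\Theta_0|+|\Theta_1|)e^{-\a|z|^2/2}>0$.
\end{Th}

The proofs use the Weyl translations of the Bargmann--Fock space. The use of theta functions to construct meromorphic functions along linear foliations of tori is also known; see Ghys \cite{G}. Put
$$
W_ht(z)=e^{i\a\,\Im(\bar hz)}t(z-h).
$$
These isometries commute with $\DD=\db+\a z/2$, and $W_hW_{h'}=e^{i\a\,\Im(\bar hh')}W_{h+h'}$. In particular the operators $W_\lambda$, $\lambda\in\Lambda$, commute with each other.

Let $X$ be the Banach space of bounded continuous functions $t$ for which $\{W_\lambda t\}_{\lambda\in\Lambda}$ is relatively compact in the supremum norm. It is a module over $AP$. By the Arzel\`a--Ascoli theorem, $|t|$ is uniformly continuous for $t\in X$. For the same reason, and by Bochner's criterion,
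\begin{equation}\label{quot}
t_0,t_1\in X,\quad\inf(|t_0|+|t_1|)>0\quad\Longrightarrow\quad t_1/t_0\ \hbox{ is almost periodic on the sphere}.
\end{equation}
Indeed, the translate of $t_1/t_0$ by $\lambda$ is $W_\lambda t_1/W_\lambda t_0$.

Every exponential sum $Q$ has the form $\db w+\kappa$, with an exponential sum $w$ and a constant $\kappa$. Put $w_Q=w+\kappa\bar z-\bar\kappa z$. Then $\db w_Q=Q$ and $e^{\pm w_Q}\in AP$.

\begin{Lem}\label{inv}
For each $g\in AP$ there are $\eta_0>0$ and $C<\infty$ with the following property. If $g'\in AP$, $\|g'-g\|<\eta_0$, and $t,\DD t\in X$, then there is $t'\in X$ with
$$
\DD t'=g't',\qquad\|t'-t\|\le C\|(\DD-g')t\| .
$$
\end{Lem}

\bpr The integrable function $\Phi(z)=e^{-\a|z|^2/2}/(\pi z)$ is a fundamental solution of $\DD$. So
$$
Rt(z)=\int t(h)\,W_h\Phi(z)\,dm_2(h)
$$
is a bounded right inverse of $\DD$ on bounded continuous functions. A change of variable shows that $R$ commutes with every $W_h$. Hence $R$ maps $X$ into $X$.

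Put $\eta_0=1/(4\|R\|)$ and fix an exponential sum $Q$ with $\|g-Q\|<\eta_0\,$. Then
$$
R'=e^{w_Q}R\big(I-(g'-Q)R\big)^{-1}e^{-w_Q}
$$
is a right inverse of $\DD-g'$ on $X$, with norm bounded independently of $g'$. Take $t'=t-R'(\DD-g')t$. \bs

Let $P\ne0$ be a positive almost periodic divisor, and let $K$ be one of the groups of \S3 carrying $E_P$. The section $S_P$ of $E_P$ vanishes exactly on the closure $\Sigma$ of the support of $P$ in $K$.

\begin{Lem}\label{lat}
Suppose $E_P$ is trivial over $\Sigma$. Then in the representation (\ref{aut}) of $E_P$ one can take $N=2$ and $B(n,x)=n_1x_2$. With this choice $\Lambda=\iota^{-1}(\Z^2)$ is a lattice, $\a=\pi/{\rm area}(\C/\Lambda)$, and the traces of all continuous sections belong to $X$.
\end{Lem}

\bpr Start with any representation (\ref{aut}), and let $s$ be the trace of $S_P$. By (\ref{s}),
$$
\Delta(\log|s|*\f)=2\pi P*\f-2\a+4\,\Re(g*\partial\f).
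$$
The function $\log|s|*\f$ is bounded, by the local form $S_P=s_rY_r$ and compactness. Averaging over large discs gives $\a=\pi M(P*\f)>0$. In particular $\Omega\ne0$.

The bundle $E_P$ is trivial over a neighborhood of $\Sigma$, and also over $K\setminus\Sigma$. These two open sets cover $K$, so the square of its Chern class is zero. As $\Pi$ is onto, $\Omega\wedge\Omega=0$. By the normal form of integer alternating forms, $\Omega=\xi_1\wedge\xi_2$ with independent integer linear forms $\xi_1,\xi_2$. Replace $\Pi$ by $(\xi_1,\xi_2)\circ\Pi$ and $B$ by $n_1x_2$. This leaves the Chern class unchanged. Since $\a>0$, the new map $\iota:\C\to\R^2$ is invertible, and $\a\cdot{\rm area}(\C/\Lambda)=\pi$.

Let $t$ be the trace of a continuous section $Y$, and let $\lambda\in\Lambda$. The computation (\ref{shift}) with $\theta=0$ shows that $W_{-\lambda}t$ is a unimodular multiple of the trace of $Y(\omega+\lambda,x)$. The sections $Y(\omega+\omega',x)$, $\omega'\in\ker\Pi$, form a compact set in the supremum norm. Hence $t\in X$. \bs

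In the situation of Lemma \ref{lat}, write $s_P=f_Pe^{u_P}$ for the trace of $S_P$, so that $\DD s_P=g_Ps_P$. If $t\in X$ and $\DD t=(g_P+Q)t$ with an exponential sum $Q$, then $F=te^{-u_P-w_Q}$ is entire. Thus
\begin{equation}\label{mer}
e^{-w_Q}t/s_P=F/f_P\quad\hbox{is meromorphic.}
\end{equation}

\noindent{\bf Proof of Theorem \ref{abel}.} Assume 1), and let $K$ be the hull of $D$. By Proposition \ref{top}, $E_Z\cong E_P$. The formula for $\a$ in the proof of Lemma \ref{lat} shows that $Z$ and $P$ have the same density, so both are nonzero. The section $S_Z$ has no zeros on $\Sigma$, and Lemma \ref{lat} applies. Using the same representation for both bundles, we obtain
\begin{equation}\label{pair}
s_Z,s_P\in X,\qquad\DD s_Z=g_Zs_Z,\qquad\DD s_P=g_Ps_P,\qquad\inf(|s_Z|+|s_P|)>0 .
\end{equation}

Take an exponential sum $Q$ close to $g_Z-g_P$. Lemma \ref{inv} gives $t\in X$, as close to $s_Z$ as we wish, with $\DD t=(g_P+Q)t$. By (\ref{quot}), the function (\ref{mer}) belongs to $\AE$ and has poles $P$.

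Given a small $\d$, we can arrange that $|t-s_Z|<|s_Z|$ outside the $\d$-neighborhood of $Z$. Both $t$ and $s_Z$ are entire functions times continuous functions without zeros. By Rouch\'e's argument they have equally many zeros in each component of this neighborhood. With (F1) this proves 2).

Clearly 2) implies 3). Assume 3), and let $Z'-P'$ be the divisor of an $\AE$-function, close to $D$. By Lemma \ref{glue} and Theorem \ref{main}, each of $Z-Z'$, $Z'-P'$ and $P'-P$ is the boundary of a regular chain. This gives 4). Finally, 4) implies 1) by Propositions \ref{chain} and \ref{top}. \bs

\noindent{\bf Proof of Theorem \ref{poles}.} If $Z-P$ is the divisor of an $\AE$-function, then $E_P\cong E_Z$ on the hull, and hence on $b\C$. The section $S_Z$ trivializes this bundle over $\Sigma$.

Conversely, let $K=b\C$, let $E_P$ be trivial over $\Sigma$, and apply Lemma \ref{lat}. Take a smooth section $Y$ without zeros on $\Sigma$, and a function $g\in C(K)$ equal to $\nabla Y/Y$ near $\Sigma$. Then $\nabla Y-gY=hS_P$ with $h\in C(K)$. So the trace $t$ of $Y$ satisfies $(\DD-g)t=hs_P$, and $|t|\ge c>0$ at the points of $P$.

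Let $\eta$ be small. Choose an exponential sum $Q=\db w+\kappa$ with $\|g_P+Q-g\|<\eta$, and then an exponential sum $h'$ with $\|h-e^wh'\|<\eta$. After an arbitrarily small change of $\kappa$, the equation $\db v-\kappa v=h'$ can be solved term by term by an exponential sum $v$. The function $t_1=t-e^wvs_P\in X$ equals $t$ at the points of $P$, and
$$
(\DD-g_P-Q)t_1=(g-g_P-Q)t+(h-e^wh')s_P=O(\eta).
$$
Lemma \ref{inv} gives $t_2=t_1+O(\eta)$ with $\DD t_2=(g_P+Q)t_2$.

For small $\eta$ we have $|t_2|\ge c/2$ at the points of $P$. Since $|t_2|$ is uniformly continuous, $\inf(|t_2|+|s_P|)>0$. By (\ref{quot}) and (\ref{mer}), $e^{-w_Q}t_2/s_P$ is an $\AE$-function with poles $P$. \bs

\noindent{\bf Proof of Theorem \ref{bohr}.} Put $\vartheta=\sigma_\Lambda e^{-\a|z|^2/2}$. The functions $\Theta e^{-\a|z|^2/2}$ are exactly the finite linear combinations of the $W_h\vartheta$. Each $W_h\vartheta$ is a common eigenvector of the $W_\lambda$, $\lambda\in\Lambda$, and so lies in $X$. Sufficiency now follows from (\ref{quot}).

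We show that these combinations are dense in $X_0=\{t\in X:\DD t=0\}$. Let $\lambda_1,\lambda_2$ be a basis of $\Lambda$ and let $t\in X_0$. Then $(j,l)\mapsto W_{\lambda_1}^jW_{\lambda_2}^lt$ is an almost periodic function on $\Z^2$ with values in the Banach space $X_0$. By the Bochner--Fej\'er theorem, $t$ is a limit of finite sums of common eigenvectors lying in $X_0$.

A nonzero eigenvector $t'\in X_0$ has periodic modulus and equals $Fe^{-\a|z|^2/2}$ with $F$ entire. The integral of $\Delta\log|t'|$ over $\C/\Lambda$ vanishes, so $F$ has exactly one zero $h$ modulo $\Lambda$. Then $t'/W_h\vartheta$ is entire with periodic modulus, and hence constant. This proves the density.

Now let $f\in\AE$. Its divisor satisfies (A), so we have a lattice and functions (\ref{pair}). The quotient $s_Z/s_P$ is a model. By Proposition \ref{model}, $fs_P$ is $s_Z$ times an invertible element of $AP$. Thus $t_0=s_P$ and $t_1=fs_P$ lie in $X$, both satisfy $\DD t=g_Pt$, and $\inf(|t_0|+|t_1|)>0$.

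Take an exponential sum $Q$ close to $g_P$. Lemma \ref{inv} gives $t'_j$ close to $t_j$ with $\DD t_j'=Qt_j'$, and $t_1'/t_0'$ is uniformly close to $f$ on the sphere. The functions $e^{-w_Q}t'_j$ lie in $X_0$, have the same quotient, and the sum of their moduli is bounded below. Approximating them by combinations of the $W_h\vartheta$ completes the proof. \bs

\noindent{\bf Remark.} Let $P$ be a nonempty almost periodic set of simple points whose mutual distances are bounded below. Then $P$ is the pole set of an $\AE$-function: apply Theorem \ref{abel} with a small translate of $P$ as $Z$. On the other hand, the sum of the divisors $\Z+i\Z$ and $\sqrt2(\Z+i\Z)$ is not such a pole divisor. Its Chern class is $\xi_1\wedge\xi_2+\xi_3\wedge\xi_4$ with four independent characters. The square of this class is nonzero, which the proof of Lemma \ref{lat} excludes.

\sect{\S 6. Examples}

{\bf Example 1: no regular indexing.} Let $\lambda\in(0,1)$ be irrational, let $\lambda'=1-\lambda$, and put
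$$
h(z)=\frac{2\cos\big(\pi\lambda(z-i\lambda'/2)\big)\cos\big(\pi\lambda'(z+i\lambda/2)\big)}{\cos\pi z},\qquad
f(z)=\prod_{n\in\Z}h(z-in).
$$
As $\Im z\to\pm\infty$, $h$ tends to $1$ exponentially fast, uniformly in $\Re z$. So the product converges.

The zeros of $f$ coming from the first cosine form a coset of $\Lambda_1=\lambda^{-1}\Z+i\Z$ and lie on the lines $\Im z\in\lambda'/2+\Z$. The other zeros lie on the lines $\Im z\in\lambda'/2+1/2+\Z$. The poles form a coset of $\Lambda_0=\Z+i\Z$ and lie on the lines $\Im z\in\Z$. These three families of lines are disjoint. Therefore $f(x+iy)$ is a continuous sphere-valued function of $(\lambda x,\lambda'x,y)\in(\R/2\Z)^3$, and $f\in\AE$.

We claim that {\it no divisor at distance less than $1/100$ from the divisor $D$ of $f$ has a regular indexing}. Otherwise we could number $D$ so that $\sup|a_n-b_n|<\infty$ and (\ref{bi}) holds with $\e=1/20$ and $\sigma=\sigma'$ for a relatively dense set of $\tau$.

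Fix such a $\tau$. All differences $b_{\sigma(n)}-b_n$ are equal to the point $\lambda_0\in\Lambda_0$ nearest to $\tau$. So $\Im\tau$ is within $1/20$ of an integer, and $\sigma$ maps zeros of the first kind to zeros of the first kind. For these zeros $a_{\sigma(n)}-a_n$ equals the point $\lambda_1\in\Lambda_1$ nearest to $\tau$. Each application of $\sigma$ then adds $\lambda_1-\lambda_0$ to $a_n-b_n$. Hence $\lambda_1=\lambda_0\in\Lambda_0\cap\Lambda_1=i\Z$, and $|\Re\tau|<1/20$. This contradicts relative density.

This answers the question of \cite{F}. By Rouch\'e's theorem the claim applies to the divisors of all $\AE$-functions uniformly close to $f$. So the functions covered by Theorem F are not even dense in $\AE$.

\medskip
{\bf Example 2: (B) does not imply (A).} Let $\Lambda=\Z+i\Z$ and $\Lambda'=\Z+(\sqrt2+i)\Z$, and take $Z=\Lambda$, $P=i/2+\Lambda'$. This divisor is separated and almost periodic. For small $\e$, the chain $\G_\tau$ displaces all zeros by $\lambda-\tau$ and all poles by $\lambda'-\tau$, where $\lambda\in\Lambda$ and $\lambda'\in\Lambda'$ are nearest to $\tau$.

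Smooth doubly periodic functions have bounded primitives. By Lemmas \ref{prim} and \ref{sums}, the sums $\sum_{1\le|c-z|\le r}(c-z)^{-1}$ over a lattice are therefore bounded uniformly in $z$ and $r$. So (B) holds. But $m(\G_\tau)=\lambda-\lambda'$, and this vanishes only when $\tau$ is close to $\Lambda\cap\Lambda'=\Z$. So (A) fails.

\medskip
{\bf Example 3: (A) does not imply (B), and regularity cannot simply be deleted from Theorem F.} For $k\in\Z$ put
$$
v(k)=\sum_{j\ge1}\big(1-\cos(3^{-j}k)\big),\qquad Y_k=\frac{k+v(k)}2,\qquad y_k=Y_{k+1}-Y_k .
$$
The sequence $y_k\in[1/4,3/4]$ is almost periodic, and $v(k)=o(k)$. Also $v$ is unbounded, since each of its terms is nonnegative with mean value $1$. Let $D$ have zeros $k+i(l+y_k)$ and poles $k+il$, where $k,l\in\Z$. This is a regular indexing, so (A) holds by Theorem \ref{abel}.

The divisor $D$ belongs to the function
$$
f=\prod_{k\in\Z}h_k,\qquad h_k(z)=\frac{1-e^{\pm2\pi(z-k-iy_k)}}{1-e^{\pm2\pi(z-k)}},
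$$
with the upper sign for $k\ge0$ and the lower sign for $k<0$. Since $\log|h_k|$ decays exponentially in $|\Re z-k|$, the function $\log|f|$ is bounded outside each $A(\d)$. The zeros and poles are separated and relatively dense, with bounded numbers in unit discs. These properties characterize $\NO$ \cite[Theorem 5]{F}, so $f\in\NO$.

Given $j_k\in\{0,1\}$, let $\G$ pair $k+i(l+y_k)$ with $k+i(l+j_k)$. The function $h_k$ has a logarithm, cut along the segments in the $k$th column, which tends exponentially to $0$ as $\Re z\to\mp\infty$ and to $\mp2\pi i(y_k-j_k)$ as $\Re z\to\pm\infty$. The sum $L$ of these logarithms satisfies
\begin{equation}\label{arg}
L(z)=-2\pi i\,{\rm sign}(x)\sum_{k\ {\rm between}\ 0\ {\rm and}\ x}(y_k-j_k)+O(1),\qquad x=\Re z,
\end{equation}
outside $A(\d)$. The same formula holds for $L*\f$ everywhere.

First take all $j_k=0$. Then $L$ is continuous on the line $\Im z=7/8$, and $\Im L=-\pi(x+v(\lfloor x\rfloor))+O(1)$ there. This is not a linear function plus a bounded one. By Bohr's theorem on the line, $f\notin\AE$. By (F2) no $\AE$-function has divisor $D$, so (B) fails.

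Now take $j_k=\lfloor Y_{k+1}\rfloor-\lfloor Y_k\rfloor$. By (\ref{arg}), $L*\f$ is bounded. So $g_\G$ is the $\db$-derivative of a bounded function. Green's formula gives condition b) of Theorem F with $m(\G)=0$, and (\ref{T}) with Lemma \ref{sums} gives c). Thus the almost periodic divisor $D$ has an indexing with $\sup|a_n-b_n|<\infty$ that satisfies a), b) and c), although $D$ is not the divisor of an $\AE$-function.

\medskip
{\bf Remark on the class $\NO$.} In \cite[Theorem 12]{F} the divisors of $\NO$-functions are described by six conditions. The first four are separation, a bounded number of points in unit discs, relative density of $Z$ and of $P$, and
$$
\sup_{z\in\C,\ r>1}\Big|\int_1^rD(B(z,t))\,\frac{dt}t\Big|<\infty ,
$$
where $D$ is viewed as a measure. These four already suffice.

Indeed, let $U=\log|f_0|$, where $f_0$ has divisor $D$. By Jensen's formula $|U*\varkappa_r-U*\varkappa_1|\le C$ for $r\ge1$. Take a smooth radial probability density $\psi$ supported in $1<|z|<2$, and put $\psi_R(z)=R^{-2}\psi(z/R)$. The functions $U*\psi-U*\psi_R$, $R\ge1$, are uniformly bounded. Also $U*\Delta\psi_R=O(R^{-2})$, because $\Delta\psi_R$ is radial with integral zero. Passing to a weak$^*$ limit, we get $U*\psi=\Re h+O(1)$ with an entire function $h$.

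Put $f=f_0e^{-h}$. Then $\log|f|*\psi$ is bounded, and $\log|f|-\log|f|*\psi$ is bounded outside each $A(\d)$, as in Proposition \ref{chain}. So $f\in\NO$ by the characterization quoted in Example 3.

\end{document}
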